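\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm}
\title{Counting Hamilton cycles in pseudo-random graphs\\ without permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}[section]

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that an $(n,d,\lambda)$-graph
with $\frac{d}{\lambda}\ge(\log n)^{1+\epsilon}$, where $\epsilon>0$
is fixed, has $n!\left(\frac{d}{n}\right)^n(1+o(1))^n$ Hamilton
cycles. Krivelevich proved this under the further assumption
$\log d\cdot\log\frac{d}{\lambda}\gg\log n$. Our argument uses only
the expander mixing lemma and double counting. It requires no
permanent inequality and no earlier theorem on Hamiltonicity.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of a theorem of Krivelevich
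\cite{Kri12}. The theorem says that a pseudo-random graph has about as
many Hamilton cycles as a random graph of the same density.

Let us first recall the count in the random case. The binomial random
graph $G(n,p)$ has $\frac{(n-1)!}{2}p^n$ Hamilton cycles in
expectation. Glebov and Krivelevich \cite{GK13} showed that, whenever
$G(n,p)$ is Hamiltonian with high probability, the actual number is
with high probability
\begin{equation}\label{bench}
n!\,p^n(1+o(1))^n\,.
\end{equation}
Estimates of this form were obtained for dense pseudo-random graphs by
Frieze \cite{Fri00}, and for regular graphs of degree at least $n/2$
by Cuckler and Kahn \cite{CK09}. For sparse graphs, pseudo-randomness
is usually measured by eigenvalues.

\begin{defin}
An {\em $(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices
whose adjacency eigenvalues $d=\lambda_1\ge\ldots\ge\lambda_n$ satisfy
$|\lambda_i|\le\lambda$ for all $i\ge2$.
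\end{defin}

Krivelevich and Sudakov \cite{KS03} proved that such a graph is
Hamiltonian once $d/\lambda$ exceeds a function slightly smaller than
$\log n$. Glock, Munh\'a Correia and Sudakov \cite{GMS} lowered this
to $C(\log n)^{1/3}$, and Dragani\'c, Montgomery, Munh\'a Correia,
Pokrovskiy and Sudakov \cite{DMMPS} to a large constant. When $d$ is
at least a suitable power of $\log n$, any fixed ratio $d/\lambda>1$
is enough, by work of Brada\v{c} and Janzer \cite{BJ} and of
M\"uyesser \cite{Muy}.

As for counting, Krivelevich \cite{Kri12} established (\ref{bench})
with $p=d/n$ under two assumptions, namely
$d/\lambda\ge(\log n)^{1+\epsilon}$ and
$\log d\cdot\log(d/\lambda)\gg\log n$. We prove his theorem from the
first assumption alone.

\begin{thm}\label{th1}
Fix $\epsilon>0$, let $n$ be sufficiently large, and let $G$ be an
$(n,d,\lambda)$-graph with
\begin{equation}\label{cond}
\frac{d}{\lambda}\ge(\log n)^{1+\epsilon}\,.
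\end{equation}
Then the number $h(G)$ of Hamilton cycles in $G$ satisfies
\begin{equation}\label{main}
h(G)=n!\left(\frac dn\right)^n
\exp\left\{O\left(\frac{\lambda}{d}\,n\log n\log\log n\right)\right\}.
\end{equation}
In particular, $h(G)=n!\left(\frac dn\right)^n(1+o(1))^n$.
\end{thm}

When $\lambda=O(\sqrt d)$, the theorem applies to all
$d\ge(\log n)^{2+\delta}$ with $\delta>0$ fixed. An extension to
polylogarithmic degrees was asked for in \cite{Kri12}.

Our main concern, however, is the proof. The argument of \cite{Kri12}
rests on three substantial results: Bregman's upper bound for
permanents, the Egorychev--Falikman lower bound, and a quantitative
form of the theorem of \cite{KS03}, obtained by modifying its proof.
It also needs a computation showing that most 2-factors have few
cycles. That computation can now be replaced by the entropy argument
of \cite{CDGHMM}, which again relies on the Egorychev--Falikman bound.
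We use none of these. Instead of 2-factors we count covers of the
vertices by $j$ disjoint paths. The expander mixing lemma estimates
the ratio between the counts for $j$ and $j-1$, and the product of
these ratios already gives the upper bound and the main term of the
lower bound. One count of rotations then takes us from path covers to
Hamilton cycles, and proves along the way that Hamilton cycles exist.

Several ideas come from earlier work. Rotations are due to P\'osa
\cite{Pos}. Rotating the two ends of a path within separate unbroken
segments, after discarding vertices of low degree, is the plan of
\cite{KS03} (see also \cite{HKS09}). Cleaning all the segments in
advance, and first moving the ends to good vertices, appears in
\cite{GMS}. Our counting scheme is analogous to that of Ebrahimnejad,
Nagda and Oveis Gharan \cite{ENO} for perfect matchings in expanders.
They count large matchings greedily and then, in the spirit of Jerrum
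and Sinclair \cite{JS89}, count short augmenting paths. Giving
non-edges a small weight is a device used by Jerrum, Sinclair and
Vigoda \cite{JSV04}.

Section \ref{sec2} fixes the notation, and Section \ref{sec3} proves
the lemmas. They are combined in Section \ref{sec4}, and Section
\ref{sec5} comments on the range of the method.

\section{Definitions and notation}\label{sec2}

Throughout, $G=(V,E)$ is as in Theorem \ref{th1} and $n$ is large. The
words {\em edge} and {\em neighbor} always refer to $G$. For
$S,T\subseteq V$, not necessarily disjoint, $e(S,T)$ is the number of
pairs $(u,v)\in S\times T$ with $uv\in E$. Logarithms are natural
unless a base is shown. We set
$$
p=\frac dn\,,\qquad m=\left\lceil\frac{\lambda+1}{p}\right\rceil,\qquad
\ell=\lceil\log_2n\rceil\,,\qquad k=2\ell+2\,,\qquad
M=\left(\frac{d}{10k}\right)^{\ell}.
$$

An {\em ordering} is any listing $P=(v_1,\ldots,v_n)$ of $V$. We view
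it as a Hamilton path of the complete graph on $V$, and call the pairs
$v_iv_{i+1}$ its {\em links}. A link that is not an edge is a
{\em gap}. The ordering is {\em closed} if $v_1v_n\in E$. Thus exactly
$2n\,h(G)$ orderings are closed and have no gaps.

A {\em segment} is a subpath of an ordering, taken without direction.
We use the same letter for a segment and its vertex set. When a
segment $I$ is fixed and $X\subseteq V$, we write $X^{\pm}$ for the
set of vertices joined to a vertex of $X$ by a link of $I$. Clearly
$|X^{\pm}|\le2|X|$.

If $v_iv_n\in E$, the {\em right rotation} of $P$ with {\em pivot}
$v_i$ produces the ordering
$$
(v_1,\ldots,v_i,v_n,v_{n-1},\ldots,v_{i+1})\,.
$$
It removes the link $v_iv_{i+1}$, inserts the edge $v_iv_n$, and moves
only vertices that come after the pivot. We allow $i=n-1$, in which
case the same edge is removed and inserted. {\em Left rotations} are
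defined symmetrically, at the first vertex. Sequences of rotations are
counted as different when their lists of pivots differ.

\section{Tools}\label{sec3}

\subsection{The expander mixing lemma}

Subtracting $p$ from every entry of the adjacency matrix of $G$ leaves
a matrix of operator norm at most $\lambda$. Evaluating it on two
indicator vectors gives the expander mixing lemma: for all
$S,T\subseteq V$,
\begin{equation}\label{mix}
\bigl|e(S,T)-p|S||T|\bigr|\le\lambda\sqrt{|S||T|}\,.
\end{equation}

We will need three bounds on the parameters:
\begin{equation}\label{par}
d\ge40k\lambda\,,\qquad d\ge10k^2\,,\qquad m\le\frac{3\lambda n}{d}\,.
\end{equation}
The first follows from (\ref{cond}). For the second, apply (\ref{mix})
to a vertex and its neighborhood, which gives
$(1-p)d\le\lambda\sqrt d$. So either $d\ge n/2$, or
$\sqrt d\ge d/(2\lambda)\ge20k$. The third holds because
$\lambda\ge1$, as a graph with an edge has an eigenvalue at most $-1$.

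\subsection{Counting rotations}

We will show that every ordering can be closed by many short sequences
of rotations. We start with two direct consequences of (\ref{mix}).

\begin{lem}\label{lem-seg}
Let $I$ be a segment with $t\ge\frac{n}{2k}$ vertices, and let
$D=pt/5$.
\begin{enumerate}
\item[(a)] There is a set $B\subseteq V$ with $|B|\le t/20$, empty if
$t=n$, such that every vertex of $V\setminus B$ has at least $3D$
neighbors in $I\setminus B^{\pm}$.
\item[(b)] If $X\subseteq V$ and $|X|\le t/20$, then at most $|X|/2$
vertices have $D$ or more neighbors in $X^{\pm}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{par}) we have $D\ge d/(10k)\ge4\lambda$.

(a) Start with $B=\emptyset$. As long as some vertex outside $B$ has
fewer than $3D$ neighbors in $I\setminus B^{\pm}$, add it to $B$. If
$t=n$, nothing is added, since all degrees equal $5D$. The set
$I\setminus B^{\pm}$ only shrinks, so
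$e(B,I\setminus B^{\pm})\le3D|B|$ at all times. Suppose that $|B|$
reaches $\lfloor t/20\rfloor\ge t/25$. At that moment
$|I\setminus B^{\pm}|\ge0.9t$, and (\ref{mix}) gives the contradiction
$$
e(B,I\setminus B^{\pm})\ge0.9pt|B|-\lambda\sqrt{t|B|}
\ge(4.5D-5\lambda)|B|>3D|B|\,.
$$

(b) Let $S$ be the set of these vertices. Since
$p|X^{\pm}|\le D/2$, estimate (\ref{mix}) gives
$$
D|S|\le e(S,X^{\pm})\le\frac D2|S|+\lambda\sqrt{2|S||X|}\,.
$$
Hence $|S|\le8\lambda^2|X|/D^2\le|X|/2$.
\end{proof}

For each such segment $I$, fix a set $B(I)$ as in part (a). It depends
on $I$ alone, and not on an ordering containing $I$. The next lemma
says that an end of an ordering that lies outside $B(I)$ can be
steered away from any small set.

\begin{lem}\label{lem-esc}
Let $I$ be a segment of an ordering $Q$ with $|I|\ge\frac{n}{2k}$, and
suppose that the last vertex of $Q$ is not in $B(I)$. Let
$X\subseteq V$ with $|X|\le|I|/20$. Then at least $M$ sequences of
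$\ell$ right rotations, with all pivots in $I$, take $Q$ to an
ordering whose last vertex is not in $X$. The same holds for left
rotations and the first vertex.
\end{lem}

\begin{proof}
Let $B=B(I)$ and $D=p|I|/5$, so that $D\ge d/(10k)\ge k$ by
(\ref{par}). Put $X_\ell=X$. For $i=\ell-1,\ldots,0$, let $X_i$ be the
set of vertices with at least $D$ neighbors in $X_{i+1}^{\pm}$. By
Lemma \ref{lem-seg}(b) we have $|X_i|\le|X_{i+1}|/2$, and therefore
$X_0=\emptyset$.

We rotate so that $x_i$, the last vertex after $i$ rotations, lies
outside $B\cup X_i$. This holds for $i=0$. If it holds for some
$i<\ell$, then $x_i$ has at least $3D-D=2D$ neighbors in
$I\setminus(B^{\pm}\cup X_{i+1}^{\pm})$. Discard the two ends of $I$
and the at most $2i$ vertices of the edges inserted so far. At least
$2D-k\ge D$ neighbors remain, and we claim that any of them, say $y$,
can be the next pivot.

No edge at $y$ has been inserted, so every current link at $y$ is a
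link of $Q$. As $y$ is an inner vertex of $I$, it is in fact a link of
$I$. The rotation with pivot $y$ therefore yields a last vertex
$x_{i+1}$ that is joined to $y$ by a link of $I$. Since
$y\notin B^{\pm}\cup X_{i+1}^{\pm}$, we get
$x_{i+1}\notin B\cup X_{i+1}$, as claimed. Altogether we obtain at
least $D^{\ell}\ge M$ sequences with $x_\ell\notin X$.
\end{proof}

Define a {\em round} to be a sequence of $4\ell$ rotations: $\ell$
right, then $\ell$ left, then $\ell$ right, then $\ell$ left.

\begin{lem}\label{lem-close}
For every ordering $P$, at least $M^4/n^2$ rounds take $P$ to a closed
ordering.
\end{lem}

\begin{proof}
Split $P$ into $k$ vertex-disjoint segments $I_1,\ldots,I_k$, each
with at least $\frac{n}{2k}$ vertices. Let
$X=B(I_1)\cup\ldots\cup B(I_k)$, so that $|X|\le n/20$. Apply Lemma
\ref{lem-esc} first on the right and then on the left, each time
taking for $I$ the entire current ordering, for which
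$B(I)=\emptyset$. This gives at least $M^2$ choices for the first half
of the round after which both ends lie outside $X$.

Fix one of these choices, and let $Q$ be the resulting ordering. At
most $2\ell=k-2$ links of $P$ have been removed, so two of
$I_1,\ldots,I_k$ are still segments of $Q$. Call them $I$ and $J$,
with $I$ coming first. Neither end of $Q$ is in $B(I)\cup B(J)$.

Consider all sequences of $\ell$ right rotations of $Q$ with pivots in
$J$. Let $T$ be the set of vertices that end up last in at least $M/n$
of them. Fewer than $M$ of the sequences end outside $T$, so the
conclusion of Lemma \ref{lem-esc} fails for the set $T$. Hence, using
(\ref{par}),
$$
|T|>\frac{|J|}{20}\ge\frac{n}{40k}\ge\frac{\lambda}{p}\,.
$$
Likewise $|S|>\lambda/p$, where $S$ is the set of vertices that end up
first in at least $M/n$ sequences of $\ell$ left rotations of $Q$ with
pivots in $I$. By (\ref{mix}) there is an edge $uv$ with $u\in S$ and
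$v\in T$.

Cut $Q$ into an initial part containing $I$ and a final part
containing $J$. The right rotations above rearrange only the final
part, and the left rotations only the initial part. So any right
sequence leading to $v$ can be followed by any left sequence leading
to $u$, and the result is closed. This gives at least $(M/n)^2$
choices for the second half of the round.
\end{proof}

\subsection{Path cover estimates}

A {\em $j$-cover} is an unordered collection of $j$ vertex-disjoint
directed paths of $G$ that together cover $V$. A single vertex counts
as a path, with one direction. Let $f_j$ be the number of $j$-covers.
Then $f_n=1$, and $f_1$ is the number of directed Hamilton paths.

\begin{lem}\label{lem-cover}
We have $\displaystyle f_m\ge\frac{n!\,p^n}{m!}$ and
$\displaystyle f_1\le n\binom{n+m}{m}\,n!\,p^n$.
\end{lem}

\begin{proof}
Take a $j$-cover with $j\ge2$, and let $S$ and $T$ be the sets of last
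and of first vertices of its paths. By (\ref{mix}),
$|e(S,T)-pj^2|\le\lambda j$. At most $j$ of the pairs counted by
$e(S,T)$ lie within one path. Each of the others joins two paths and
so produces a $(j-1)$-cover. Every $(j-1)$-cover is produced exactly
$n-j+1$ times, once for each of its edges. Since $\lambda+1\le pm$,
$$
pj(j-m)\,f_j\ \le\ (n-j+1)\,f_{j-1}\ \le\ pj(j+m)\,f_j\,.
$$
Iterating from $f_n=1$, we get
$$
f_m\ge\prod_{j=m+1}^n\frac{pj(j-m)}{n-j+1}=p^{n-m}\,\frac{n!}{m!}\,,
\qquad
f_1\le\prod_{j=2}^n\frac{pj(j+m)}{n-j+1}
=np^{n-1}\,\frac{(n+m)!}{(m+1)!}\,.
$$
The lemma follows, as $p\le1$ and $p(m+1)\ge1$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec4}

The upper bound is immediate from Lemma \ref{lem-cover}:
\begin{equation}\label{upper}
h(G)\le\frac{f_1}{2n}\le n!\,p^n\,(n+1)^m\,.
\end{equation}

For the lower bound, set
$$
L=n^2(20k)^{4\ell}\,,\qquad\theta=\frac{1}{2nL}\,.
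$$
Give a pair $e$ of vertices the weight $w(e)=1$ if it is an edge, and
$w(e)=\theta$ otherwise. The weight $w(P)$ of an ordering $P$ is the
product of the weights of its links. Let $Z$ be the total weight of
all orderings, and $Z^*$ the total weight of the closed ones. We
proceed in three steps:
\begin{enumerate}
\item $Z$ is large, because there are many $m$-covers;
\item $Z^*$ is not much smaller than $Z$, by Lemma \ref{lem-close};
\item at least half of $Z^*$ comes from Hamilton cycles, because
$\theta$ is small.
\end{enumerate}

\noindent{\bf Step 1.} Writing out the paths of an $m$-cover one after
another, in any of the $m!$ possible orders, gives an ordering with
fewer than $m$ gaps. Each ordering arises in at most
$\binom{n-1}{m-1}\le n^m$ ways. By Lemma \ref{lem-cover},
\begin{equation}\label{s1}
Z\ge\theta^m\,\frac{m!\,f_m}{n^m}\ge n!\,p^n\,(2n^2L)^{-m}\,.
\end{equation}

\noindent{\bf Step 2.} Let $W$ be the sum of $w(P)$ over all pairs
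consisting of an ordering $P$ and a round that takes $P$ to a closed
ordering. Lemma \ref{lem-close} gives $W\ge ZM^4/n^2$.

Now count from the other side. If a round takes $P$ to $P'$ and
removes the links $e_1,\ldots,e_{4\ell}$ in turn, then
$$
w(P)=w(P')\,w(e_1)\cdots w(e_{4\ell})\,,
$$
because all inserted links are edges. The link removed by a right
rotation joins the new last vertex to the pivot. Knowing this link, we
can undo the rotation by reversing the part after the pivot. Left
rotations are undone symmetrically. So fix $P'$ and undo the rotations
one at a time, choosing $e_{4\ell},\ldots,e_1$ in this order. At each
step all candidates for $e_i$ contain one known vertex, so their total
weight is at most $d+n\theta\le2d$. It follows that
$W\le(2d)^{4\ell}Z^*$. Since $n^2(2d)^{4\ell}/M^4=L$, the two bounds
on $W$ give
\begin{equation}\label{s2}
Z\le LZ^*\,.
\end{equation}

\noindent{\bf Step 3.} The closed orderings without gaps contribute
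$2n\,h(G)$ to $Z^*$. In any other closed ordering
$P=(v_1,\ldots,v_n)$, choose a gap $v_iv_{i+1}$. The cyclic shift
$\widetilde P=(v_{i+1},\ldots,v_n,v_1,\ldots,v_i)$ has the edge
$v_nv_1$ in place of this gap, so $w(P)=\theta\,w(\widetilde P)$. Each
ordering occurs as $\widetilde P$ at most $n$ times. Together with
(\ref{s2}), this gives
\begin{equation}\label{s3}
Z^*\le2n\,h(G)+n\theta Z\le2n\,h(G)+\frac{Z^*}{2}\,.
\end{equation}

Combining (\ref{s3}), (\ref{s2}) and (\ref{s1}), we conclude that
\begin{equation}\label{lower}
h(G)\ge\frac{Z^*}{4n}\ge\frac{Z}{4nL}\ge n!\,p^n\,(2n^2L)^{-m-1}\,.
\end{equation}
Here $\log(2n^2L)=O(\log n\log\log n)$, and $m\le3\lambda n/d$ by
(\ref{par}). Thus (\ref{upper}) and (\ref{lower}) yield (\ref{main}).
By (\ref{cond}), the exponent in (\ref{main}) is
$O\bigl(n\log\log n/(\log n)^{\epsilon}\bigr)=o(n)$, and Theorem
\ref{th1} is proved. \qed

\section{Concluding remarks}\label{sec5}

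In proving (\ref{main}) we used assumption (\ref{cond}) only to get
$d\ge40k\lambda$. Hence (\ref{main}) holds for all large $n$ as soon
as $d/\lambda\ge120\log n$, and the estimate
$h(G)=n!(d/n)^n(1+o(1))^n$ holds whenever
$d/\lambda\gg\log n\log\log n$.

The need for a logarithmic ratio comes from Lemma \ref{lem-close}.
There we use more segments than the first $2\ell$ rotations can break,
and each segment must be longer than a constant times $\lambda n/d$.
Since a large constant ratio already guarantees a Hamilton cycle
\cite{DMMPS}, it is natural to ask whether $d/\lambda\to\infty$ is
enough for the count. The present argument does not reach that range.

\begin{thebibliography}{99}

\bibitem{BJ} D. Brada\v{c} and O. Janzer, Hamiltonicity of regular
sublinear expanders, arXiv:2605.15043.

\bibitem{CDGHMM} M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley,
L. Michel and A. M\"uyesser, Cycle-factors of regular graphs via
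entropy, arXiv:2507.19417.

\bibitem{CK09} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac
graphs, {\em Combinatorica} 29 (2009), 299--326.

\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia,
A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal
bounds and applications, arXiv:2402.06603.

\bibitem{ENO} F. Ebrahimnejad, A. Nagda and S. Oveis Gharan, Counting
and sampling perfect matchings in regular expanding non-bipartite
graphs, arXiv:2103.08683.

\bibitem{Fri00} A. Frieze, On the number of perfect matchings and
Hamilton cycles in $\epsilon$-regular non-bipartite graphs,
{\em Electron. J. Combin.} 7 (2000), R57.

\bibitem{GK13} R. Glebov and M. Krivelevich, On the number of Hamilton
cycles in sparse random graphs, {\em SIAM J. Discrete Math.} 27
(2013), 27--42.

\bibitem{GMS} S. Glock, D. Munh\'a Correia and B. Sudakov, Hamilton
cycles in pseudorandom graphs, arXiv:2303.05356.

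\bibitem{HKS09} D. Hefetz, M. Krivelevich and T. Szab\'o, Hamilton
cycles in highly connected and expanding graphs, {\em Combinatorica}
29 (2009), 547--568.

\bibitem{JS89} M. Jerrum and A. Sinclair, Approximating the permanent,
{\em SIAM J. Comput.} 18 (1989), 1149--1178.

\bibitem{JSV04} M. Jerrum, A. Sinclair and E. Vigoda, A
polynomial-time approximation algorithm for the permanent of a matrix
with nonnegative entries, {\em J. ACM} 51 (2004), 671--697.

\bibitem{Kri12} M. Krivelevich, On the number of Hamilton cycles in
pseudo-random graphs, {\em Electron. J. Combin.} 19(1) (2012), P25.

\bibitem{KS03} M. Krivelevich and B. Sudakov, Sparse pseudo-random
graphs are Hamiltonian, {\em J. Graph Theory} 42 (2003), 17--33.

\bibitem{Muy} A. M\"uyesser, Hamiltonicity of mildly pseudorandom
regular graphs, arXiv:2609.35766.

\bibitem{Pos} L. P\'osa, Hamiltonian circuits in random graphs,
{\em Discrete Math.} 14 (1976), 359--364.

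\end{thebibliography}

\end{document}
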